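\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\GL}{GL}
\newcommand{\OO}{\mathcal O}
\newcommand{\stHom}{\underline{\Hom}}
\newcommand{\dual}{\mathbb D}

\title[Blocks with higher cluster-tilting modules]
{A short proof of the classification of blocks\\ with higher cluster-tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We give a short, computer-free proof of Kringeland's classification
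  of the $d$-representation-finite blocks of finite groups.  Resolving
  lattices by lifts of rigid modules eliminates the generalized
  quaternion defect groups other than $Q_{8}$.  For $Q_{8}$ the
  existence of a $3$-cluster-tilting module comes down to a Jordan
  decomposition.
\end{abstract}
\maketitle

\section{Introduction}
Can the blocks that have a higher cluster-tilting module be determined
by hand?  Let $d\geq2$.  A module $M$ over a finite-dimensional
algebra $A$ is called $d$-cluster-tilting when
\begin{equation*}
  \add M=\{X:\Ext_{A}^{i}(M,X)=0,\ 0<i<d\}=\{X:\Ext_{A}^{i}(X,M)=0,\ 0<i<d\},
\end{equation*}
and an algebra with such a module is called
$d$-representation-finite.  A module $X$ is rigid when
$\Ext_{A}^{1}(X,X)=0$.  All modules are finitely generated right
modules.

Fix a finite group $G$, an algebraically closed field $k$ of
characteristic $p>0$, and a block $B=kGb$.  Let $D$ be a defect group
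of $B$ and $l(B)$ its number of simple modules.

The results of Erdmann and Holm~\cite{EH} and
Bessenrodt~\cite{Bessenrodt} restrict attention to cyclic and
generalized quaternion $D$.  Darp\"o and Kringeland~\cite{DK} treated
the cyclic groups, and B\"ohmler and Marczinzik~\cite{BM} gave the
first example with $D=Q_{8}$.  Kringeland~\cite{K} recently settled
the quaternion case and thereby obtained the following theorem, which
we reprove.

\begin{maintheorem}[Kringeland]\label{thm:main}
  For $d\geq2$, the block $B$ is $d$-representation-finite in exactly
  the following cases:
  \begin{enumerate}
  \item $D=1$;
  \item $D=C_{p}$ with $p$ odd, $l(B)=p-1$ and $d=2p-3$;
  \item $D=C_{7}$, $l(B)\in\{3,6\}$ and $d=2$;
  \item $D=Q_{8}$, $l(B)=3$ and $d=3$.
  \end{enumerate}
\end{maintheorem}

Beyond the earlier results, two things have to be shown: the groups
$Q_{2^{n}}$ with $n\geq4$ do not occur, and the blocks in (4) do.  We
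simplify both steps.  The first rests on the following part
of~\cite[Theorem B]{K}.  Here a character is $p$-rational when its
values belong to a field generated over $\mathbb Q$ by roots of unity
of order prime to $p$.

\begin{maintheorem}[Kringeland]\label{thm:rational}
  If $B$ is $d$-representation-finite for some $d\geq3$, then all
  irreducible ordinary characters of $B$ are $p$-rational.
\end{maintheorem}

We keep Kringeland's idea of lifting a cluster-tilting module $M$ to
characteristic zero.  His proof continues with the higher Auslander
correspondence, the unimodularity of the Cartan matrix of
$\End_{B}(M)$, a Gram factorization of that matrix and a trace
inequality.  None of these is needed.  The lift of $M$ has one more
vanishing $\Ext$-group than $M$ itself, so the usual construction of
resolutions by approximations~\cite{IyamaAR} resolves every lattice by
lifts of rigid modules.  Such lifts are unique, and so their
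characters are Galois invariant.  This is the content of
Section~\ref{sec:lattices}.

In~\cite{K} case (4) depends on two computer calculations of global
dimensions, one of them from~\cite{BM}.  We use a derived equivalence
of Holm~\cite{Holm} to pass to a single algebra, and there we check
the definition directly.  The module we use is not new.
Erdmann~\cite{ErdmannCT} introduced all but one of its summands and
used strings and bands to describe the modules orthogonal to them.
Kringeland~\cite{K0} added the last summand and verified the result by
computer, in characteristic zero.  Our contribution to this step is
the short verification by linear algebra in
Section~\ref{sec:classification}.

\section{Rigid resolutions force \texorpdfstring{$p$}{p}-rationality}
\label{sec:lattices}
Let $W(k)$ be the ring of Witt vectors, $\zeta$ a primitive root of
unity of order $|G|_{p}$, and $\OO=W(k)[\zeta]$.  This is a complete
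discrete valuation ring with residue field $k$; let $\pi$ be a
uniformizer.  By Eisenstein's criterion there is, for each $r$ prime
to $p$, a $W(k)$-automorphism $\sigma_{r}$ of $\OO$ with
$\zeta\mapsto\zeta^{r}$.  It induces the identity on $k$ and fixes the
roots of unity of order prime to $p$, which lie in $W(k)$.  Hence a
character of $G$ fixed by all $\sigma_{r}$ is $p$-rational.

Let $\Lambda$ be the block of $\OO G$ that reduces to $B$.  By a
lattice we mean a $\Lambda$-module $L$ which is free over $\OO$.  We
write $\chi_{L}$ for its character and call it a lift of the
$B$-module $\overline L=L/\pi L$.  As $\OO$ contains all $|G|$th roots
of unity, each irreducible character of $B$ is of the form $\chi_{L}$.

\begin{theorem}\label{thm:resolution}
  Let $M$ be a $d$-cluster-tilting $B$-module with $d\geq3$.  For every
  lattice $L$ there is an exact sequence of lattices
  \begin{equation*}
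    0\longrightarrow N_{d}\longrightarrow\cdots\longrightarrow N_{0}
    \longrightarrow L\longrightarrow0
  \end{equation*}
  with all $\overline{N_{j}}$ in $\add M$.
\end{theorem}

To illustrate, take the example $p=3$, $G=S_{3}$ and $M=kG\oplus k$
from~\cite{K}.  If $\widetilde P_{+}$ and $\widetilde P_{-}$ are the
projective covers of the trivial lattice $\OO$ and the sign lattice
$\OO_{-}$, then
$0\to\OO\to\widetilde P_{+}\to\widetilde P_{-}\to\OO_{-}\to0$ is such
a resolution.

We first record three standard facts about lifts.  The first is
Green's lifting theorem~\cite{Green}.

\begin{lemma}\label{lem:lift}
  Let $X$ be a $B$-module and let $L$ and $L'$ be lattices.
  \begin{enumerate}
  \item $X$ has a lift provided that $\Ext_{B}^{2}(X,X)=0$.
  \item For $i\geq1$ we have $\Ext_{B}^{i}(\overline L,\overline{L'})=0$
    iff $\Ext_{\Lambda}^{i}(L,L')=\Ext_{\Lambda}^{i+1}(L,L')=0$.
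  \item If $\overline L$ is rigid, then $L$ is its only lift up to
    isomorphism, and $\chi_{L}$ is $p$-rational.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) Let $m=\dim X$.  The kernel of
  $\GL_{m}(\OO/\pi^{n+1})\to\GL_{m}(\OO/\pi^{n})$ is the additive group
  $\End_{k}(X)$, and $H^{2}(G,\End_{k}(X))=\Ext_{B}^{2}(X,X)=0$.  So the
  representation $G\to\GL_{m}(k)$ lifts step by step to $\GL_{m}(\OO)$.
  The result belongs to $\Lambda$ because its reduction belongs to $B$.

  (2) Put $H=\Hom_{\OO}(L,L')$ and
  $E^{i}=H^{i}(G,H)=\Ext_{\Lambda}^{i}(L,L')$.  Multiplication by $\pi$
  on $H$ is injective with cokernel
  $\Hom_{k}(\overline L,\overline{L'})$, which gives exact sequences
  \begin{equation}\label{eq:les}
    E^{i}\xrightarrow{\ \pi\ }E^{i}\longrightarrow
    \Ext_{B}^{i}(\overline L,\overline{L'})\longrightarrow
    E^{i+1}\xrightarrow{\ \pi\ }E^{i+1}\qquad(i\geq0).
  \end{equation}
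  The middle term vanishes iff $\pi$ is surjective on $E^{i}$ and
  injective on $E^{i+1}$.  For $i\geq1$ both groups are annihilated by
  $|G|$, so $\pi$ is nilpotent on them, and the claim follows.

  (3) Suppose $\overline{L'}\cong\overline L$.  Then $E^{1}=0$ by (2),
  so by \eqref{eq:les} an isomorphism $\overline L\to\overline{L'}$
  lifts to a homomorphism $L\to L'$.  Its determinant is a unit, so it
  is an isomorphism.  Applying $\sigma_{r}$ to the matrices of the
  representation $L$ produces another lift of $\overline L$.  Hence
  $\sigma_{r}$ fixes $\chi_{L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
  Since $d\geq3$, Lemma~\ref{lem:lift}(1) provides a lift of $M$.  Let
  $N$ be the direct sum of this lift and $\Lambda$.  Then
  $\add\overline N=\add M$, because $B\in\add M$.  By
  Lemma~\ref{lem:lift}(2) and the definition of cluster-tilting, every
  lattice $L'$ satisfies
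  \begin{equation}\label{eq:test}
    \overline{L'}\in\add M\iff
    \Ext_{\Lambda}^{i}(N,L')=0\text{ for }1\leq i\leq d.
  \end{equation}
  In particular $\Ext_{\Lambda}^{i}(N,N)=0$ for $1\leq i\leq d$.

  Put $L_{0}=L$.  For $j=0,\ldots,d-1$ in turn, choose finitely many
  generators of the $\OO$-module $\Hom_{\Lambda}(N,L_{j})$.  They define
  a map onto $L_{j}$ from a direct sum $N_{j}$ of copies of $N$; it is
  onto because $\Lambda$ is a summand of $N$.  We get an exact sequence
  of lattices
  \begin{equation*}
    0\longrightarrow L_{j+1}\longrightarrow N_{j}\longrightarrow L_{j}\longrightarrow0
  \end{equation*}
  which stays exact under $\Hom_{\Lambda}(N,-)$.  Therefore
  \begin{equation*}
    \Ext_{\Lambda}^{1}(N,L_{j+1})=0,\qquad
    \Ext_{\Lambda}^{i+1}(N,L_{j+1})\cong\Ext_{\Lambda}^{i}(N,L_{j})
    \quad(1\leq i<d).
  \end{equation*}
  By induction $\Ext_{\Lambda}^{i}(N,L_{j})=0$ for $1\leq i\leq j\leq d$.
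  So by \eqref{eq:test} we may take $N_{d}=L_{d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
  Theorem~\ref{thm:resolution} gives
  $\chi_{L}=\sum_{j}(-1)^{j}\chi_{N_{j}}$ for any lattice $L$, and each
  $\chi_{N_{j}}$ is $p$-rational by Lemma~\ref{lem:lift}(3).
\end{proof}

The other assertions of~\cite[Theorem B]{K} play no role below, but
they are easily recovered.  Let $X_{1},\ldots,X_{h}$ be the
indecomposables in $\add M$.  The proof of Lemma~\ref{lem:lift}(1)
lifts them already to $W(k)$, say with characters
$\chi_{1},\ldots,\chi_{h}$.  By Theorem~\ref{thm:resolution} and the
uniqueness of lifts, every irreducible character of $B$ is an integral
combination of the $\chi_{i}$.  It is therefore afforded over the
fraction field $K$ of $W(k)$~\cite[Proposition 33]{Serre}, so $KGb$ is
split.  By \eqref{eq:les} the inner products $(\chi_{i},\chi_{j})$ form
the Cartan matrix of $\End_{B}(\bigoplus X_{i})$.  As in~\cite{K}, this
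matrix is non-singular because the algebra has finite global
dimension~\cite[Theorem 0.2]{IyamaAC}.  So the $\chi_{i}$ are
independent, and $B$ has exactly $h$ irreducible characters.

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{A}}
\label{sec:classification}
The reduction to quaternion defect groups is the same as in~\cite{K}.
For $D=1$ the block is semisimple, and $B$ itself is
$d$-cluster-tilting for every $d$.  Let $D\neq1$.  Over a
$d$-representation-finite self-injective algebra no module has
complexity greater than one~\cite[Theorem 1.1]{EH}, while some
$B$-module has complexity equal to the $p$-rank of
$D$~\cite[Proposition 2.1]{Bessenrodt}.  So only groups of $p$-rank
one need be considered, and these are cyclic or generalized
quaternion.

For cyclic $D$ the block is, up to Morita equivalence, a Brauer tree
algebra with $e=l(B)$ edges and exceptional multiplicity $m$, where
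$e\mid p-1$ and $em=|D|-1$~\cite{Dade}.  By~\cite[Corollary 1.3 and
Remark 1.4]{DK}, a Brauer tree algebra is $d$-representation-finite
precisely when
\begin{equation*}
  m=1,\ e\geq2,\ d=2e-1\qquad\text{or}\qquad
  d=2,\ (e,m)\in\{(3,1),(3,2),(6,1)\}.
\end{equation*}
Since $e\mid p-1$, the condition $m=1$ means that $|D|=p$ and $e=p-1$.
So the first alternative is case (2), the pair $(3,1)$ does not occur,
and the pairs $(3,2)$ and $(6,1)$ are case (3).

From now on $D$ is generalized quaternion.  Then $\Omega^{4}X\cong X$
for every $B$-module $X$ without projective summands~\cite{ES}.  Write
$\dual=\Hom_{k}(-,k)$.  Combining periodicity with the
Auslander--Reiten formula $\dual\stHom(X,Y)\cong\stHom(Y,\Omega X)$ for
symmetric algebras, we get
\begin{equation}\label{eq:cy}
  \Ext^{2}(X,Y)\cong\dual\Ext^{1}(Y,X),\qquad
  \Ext^{3}(X,Y)\cong\dual\stHom(Y,X).
\end{equation}
This forces $d=3$, as observed in~\cite[Section 5.2]{EH}.  Indeed, a
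$d$-cluster-tilting module $M$ has a non-projective summand $X$, since
$B$ is not semisimple.  Then $\Ext^{3}(X,X)\neq0$, so $d\leq3$.  Also
$\Ext^{1}(\Omega X,M)\cong\dual\Ext^{1}(M,X)=0$.  For $d=2$ this would
put $\Omega X$ in $\add M$, although $\Ext^{1}(X,\Omega X)\neq0$.

A block with defect group $Q_{2^{n}}$, $n\geq4$, has an irreducible
character which is not $2$-rational~\cite[Proposition 4.2]{Olsson}.
Theorem~\ref{thm:rational} therefore leaves only $D=Q_{8}$.  By
Erdmann's classification~\cite{Erdmann}, the block is then Morita
equivalent to $kQ_{8}$, with one simple module, or to one of the
algebras $Q(3\mathcal A)_{2}^{2}$ and $Q(3\mathcal K)^{2,2,2}$, with
three.

Over $kQ_{8}$ rigid modules are projective, a result of Tachikawa
(see~\cite{BM}), so there is no cluster-tilting module.  To see this,
note that $k$ is the only simple module.  So if
$\Ext^{1}(k,\End_{k}(X))=\Ext^{1}(X,X)$ vanishes, then $\End_{k}(X)$ is
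injective and hence projective.  So is $X$, being a summand of
$X\otimes_{k}\End_{k}(X)$.

The two other algebras are derived equivalent~\cite{Holm}, so their
stable module categories are equivalent as triangulated
categories~\cite[Corollary 2.2]{Rickard}.  For a module having all
indecomposable projectives as summands, being $3$-cluster-tilting is a
condition in the stable category.  It thus remains to find such a
module over $A=Q(3\mathcal A)_{2}^{2}$.  This algebra has the quiver
\begin{equation*}
  \begin{tikzcd}[column sep=4em,every arrow/.append style={shift left=0.75ex}]
    1 \arrow[r,"\beta_{1}"]
    & 0 \arrow[l,"\alpha_{1}"] \arrow[r,"\alpha_{2}"]
    & 2 \arrow[l,"\beta_{2}"]
  \end{tikzcd}
\end{equation*}
with paths read from left to right.  Setting
$x_{i}=\alpha_{i}\beta_{i}$, its relations are
\begin{equation}\label{eq:rel}
  x_{i}\alpha_{i}=x_{j}x_{i}x_{j}\alpha_{i},\qquad
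  \beta_{i}x_{i}=\beta_{i}x_{j}x_{i}x_{j},\qquad
  \beta_{i}x_{i}\alpha_{j}=0\qquad(\{i,j\}=\{1,2\}).
\end{equation}
Let $e_{i}$ and $S_{i}$ be the idempotent and the simple module at the
vertex $i$.  Then $\dim e_{0}A=16$ and $\dim e_{1}A=\dim e_{2}A=10$.
For these data see~\cite[Section 1]{BM}, where the arrows
$\alpha_{1},\beta_{1},\alpha_{2},\beta_{2}$ are called $y,b,d,n$.

We need two consequences of \eqref{eq:rel}.  First,
\begin{equation*}
  z:=x_{1}^{2}=(x_{1}x_{2})^{2}=(x_{2}x_{1})^{2}=x_{2}^{2}
\end{equation*}
satisfies $z\alpha_{1}=z\alpha_{2}=0$.  So $z$ lies in the socle of $A$
and annihilates every module without projective summands.  Second,
$\beta_{j}x_{i}\alpha_{i}=\beta_{j}x_{j}x_{i}x_{j}\alpha_{i}=0$.  Hence
reversing paths and exchanging $\alpha_{i}$ with $\beta_{i}$ is an
anti-automorphism of $A$.  It gives a duality on $A$-modules that fixes
the simple modules.

For each of the seven paths
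\begin{equation*}
  w=e_{0},\quad x_{1},\quad x_{2},\quad x_{1}x_{2},\quad x_{2}x_{1},\quad
  x_{1}x_{2}x_{1},\quad x_{2}x_{1}x_{2}
\end{equation*}
let $U(w)$ be the uniserial module whose basis is the set of initial
subpaths of $w$.  An arrow acts by concatenation if the result is again
an initial subpath, and by zero otherwise.  No path in \eqref{eq:rel}
is a subpath of $w$, so the relations hold.  Note that
$U(e_{0})=S_{0}$.  Following~\cite{ErdmannCT} and~\cite{K0}, put
\begin{equation*}
  T=S_{0}\oplus\Omega^{2}S_{1}\oplus\Omega^{2}S_{2},\qquad
  M=A\oplus T\oplus U(x_{1}).
\end{equation*}
Call $X$ and $Y$ orthogonal if $\Ext^{1}(X,Y)=\Ext^{1}(Y,X)=0$.  By
\eqref{eq:cy}, we have to show that the modules orthogonal to $M$ are
exactly those in $\add M$.

\begin{lemma}[cf.\ {\cite[Section 5]{ErdmannCT}}]\label{lem:orthogonal}
  An $A$-module $Y$ without projective summands is orthogonal to $T$ iff
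  it is a direct sum of modules $U(w)$.
\end{lemma}
\begin{proof}
  Write $Y_{i}=Ye_{i}$.  By periodicity and \eqref{eq:cy},
  \begin{equation*}
    \Ext^{1}(\Omega^{2}S_{i},Y)\cong\dual\stHom(Y,S_{i}),\qquad
    \Ext^{1}(Y,\Omega^{2}S_{i})\cong\dual\stHom(S_{i},Y).
  \end{equation*}
  As $Y$ has no projective summand, no non-zero map between $Y$ and a
  simple module factors through a projective.  So $Y$ is orthogonal to
  $\Omega^{2}S_{1}\oplus\Omega^{2}S_{2}$ iff neither $S_{1}$ nor $S_{2}$
  occurs in its top or socle, that is,
  \begin{equation}\tag{a}
    \alpha_{i}\colon Y_{0}\to Y_{i}\text{ is surjective and }
    \beta_{i}\colon Y_{i}\to Y_{0}\text{ is injective for }i=1,2.
  \end{equation}

  Assume (a).  Each side of the first relation in \eqref{eq:rel} becomes
  $z$ when multiplied on the right by $\beta_{i}$.  Since $Yz=0$ and
  $\beta_{i}$ is injective, each side annihilates $Y_{0}$.  Since
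  $\alpha_{1}$ and $\alpha_{2}$ are surjective, this says that
  \begin{equation}\label{eq:zero}
    Y_{i}\beta_{i}\alpha_{i}=0,\qquad Y_{j}\beta_{j}x_{i}x_{j}\alpha_{i}=0.
  \end{equation}
  An extension $0\to Y\to E\to S_{0}\to0$ is obtained by adjoining a
  vector $v$ at the vertex $0$ and choosing $v\alpha_{1}\in Y_{1}$ and
  $v\alpha_{2}\in Y_{2}$.  Only the first relation starts at $0$, and by
  \eqref{eq:zero} it holds for every such choice.  The extension splits
  iff $(v\alpha_{1},v\alpha_{2})$ is in the image of
  $Y_{0}\to Y_{1}\oplus Y_{2}$.  So $\Ext^{1}(S_{0},Y)=0$ iff this map is
  surjective.  The duality preserves (a), so likewise
  $\Ext^{1}(Y,S_{0})=0$ iff $Y_{1}\oplus Y_{2}\to Y_{0}$ is injective.
  Given (a), these two conditions read
  \begin{equation}\tag{b}
    \ker\alpha_{1}+\ker\alpha_{2}=Y_{0},\qquad
    Y_{1}\beta_{1}\cap Y_{2}\beta_{2}=0.
  \end{equation}
  Thus $Y$ is orthogonal to $T$ iff (a) and (b) hold.  For $U(w)$ both
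  are visible on the given basis.

  Conversely, assume (a) and (b).  Extend the union of bases of
  $Y_{1}\beta_{1}$ and $Y_{2}\beta_{2}$ to a basis of $Y_{0}$, using
  vectors from $\ker\alpha_{1}\cup\ker\alpha_{2}$.  In view of
  \eqref{eq:zero} this gives $Y_{0}=V_{1}\oplus V_{2}$ with
  $Y_{i}\beta_{i}\subseteq V_{i}\subseteq\ker\alpha_{i}$.  The whole
  module structure of $Y$ is now carried by the cycle of maps
  \begin{equation*}
    V_{2}\xrightarrow{\ \alpha_{1}\ }Y_{1}\xrightarrow{\ \beta_{1}\ }
    V_{1}\xrightarrow{\ \alpha_{2}\ }Y_{2}\xrightarrow{\ \beta_{2}\ }V_{2}.
  \end{equation*}
  This is a nilpotent operator of degree one on a
  $\mathbb Z/4$-graded vector space, so $Y$ is a direct sum of
  homogeneous Jordan chains.  By (a) each chain begins and ends at the
  vertex $0$.  It follows fewer than eight arrows, because
  $(x_{i}x_{j})^{2}=z$ acts as zero.  So each chain is some $U(w)$.
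\end{proof}

By the lemma $S_{0}$ is orthogonal to $T$.  The quiver shows that
$S_{1}\oplus S_{2}$ is rigid, and hence so is its second syzygy.  Thus
$T$ is orthogonal to itself, and $\Omega^{2}S_{1}$ and
$\Omega^{2}S_{2}$ are two different modules among the $U(w)$.  The
projective cover of $\Omega S_{i}=\beta_{i}A$ is $e_{0}A$, so both have
dimension $16-9=7$.  Hence
\begin{equation*}
  T\cong U(e_{0})\oplus U(x_{1}x_{2}x_{1})\oplus U(x_{2}x_{1}x_{2}).
\end{equation*}
In $A/Ae_{2}A$ we have $x_{1}\alpha_{1}=0$, so $U(x_{1})$ is the
projective module of this quotient at the vertex $0$.  A
self-extension of $U(x_{1})$ is a module over the same quotient, and
therefore splits.  Together with the lemma this shows that $M$ is
orthogonal to itself.

By the lemma again, the only indecomposables outside $\add M$ that
could be orthogonal to $M$ are $U(x_{2})$, $U(x_{2}x_{1})$ and
$U(x_{1}x_{2})$.  For $(u,w)=(x_{1},x_{2})$, $(x_{1},x_{2}x_{1})$ and
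$(x_{1}x_{2},x_{1})$, the natural inclusions and projections form an
exact sequence (compare~\cite{ErdmannCT})
\begin{equation*}
  0\longrightarrow U(w)\longrightarrow U(uw)\oplus S_{0}
  \longrightarrow U(u)\longrightarrow0.
\end{equation*}
It does not split, since both end terms are indecomposable and neither
is $S_{0}$.  So none of the three is orthogonal to $U(x_{1})$.
Therefore $M$ is $3$-cluster-tilting, which gives case (4) and
completes the proof of Theorem~\ref{thm:main}.\qed

{\small\raggedright
}
\end{document}
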